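\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ev}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Fedosov's equation and the quantum master equation via a scaling limit}
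\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grady, Li and Li proved that one-dimensional Chern-Simons theory with symplectic target is ultraviolet finite, and that its effective quantum master equation is equivalent to Fedosov's equation for an Abelian connection. We give a short proof with no configuration spaces, no boundary terms and no graph combinatorics. The analysis consists of two applications of dominated convergence and one change of variables, which produces the Moyal commutator to all orders at once. The result is an exact formula, at every scale, for the failure of the master equation. The same formula reduces the algebraic index theorem to a Gaussian determinant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Deformation quantization turns the Poisson algebra of a symplectic manifold $(M,\omega)$ into an associative algebra. In Fedosov's approach \cite{Fed}, one chooses a symplectic connection $\nabla$ and looks for a one-form $I$, valued in the Weyl bundle, whose curvature
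\[
\Theta_I=\nabla I+\frac1{2\hbar}[I,I]_\star+R_\nabla
\]
is central. The same one-form also defines an interaction $\rho(I)$ for a sigma model on the circle, called one-dimensional Chern-Simons theory. Grady, Li and Li \cite{GLL} studied this model in Costello's version \cite{Cos} of the Batalin-Vilkovisky (BV) formalism. Their main theorem \cite[Theorem 3.22]{GLL} says that the effective action $\rho(I)[L]$ exists without counterterms, and that
\[
\boxed{\ \Theta_I\ \text{is central}\iff \rho(I)[L]\ \text{solves the quantum master equation}\ }.
\]

The proof in \cite{GLL} expands $\rho(I)[L]$ in graphs and lifts each graph integral to a compactified configuration space. It then applies Stokes' theorem, matches the interior terms with separating and non-separating edges, discards most boundary faces by two vanishing lemmas, and lets $L\to0$. Later treatments of this model and its variants \cite{GLX,WY,Li-survey} also rest on configuration spaces.

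Our aim is to prove the theorem without these steps. We apply the master operator \emph{before} removing the cutoff $\eps$. The computation is then algebraic, and the only term whose limit needs thought is the regularized bracket $\{\rho(I),\rho(I)\}_\eps$. This bracket involves two points of the circle, at a distance $\sqrt\eps\,z$ where $z$ has a Gaussian density $g$. At that distance the propagator tends to $-p(z)$, where $p'=g$. The substitution
\begin{equation}\label{eq:key}
\int_\R c\,e^{-\hbar c\,p(z)}g(z)\,dz=\int_{-1/2}^{1/2}c\,e^{-\hbar cp}\,dp=\frac{e^{\hbar c/2}-e^{-\hbar c/2}}{\hbar}
\end{equation}
then gives the Moyal commutator of two exponentials. All other collisions of points form a null set and can be ignored. We obtain an identity, valid at each scale $L$, which says that the failure of the master equation is an insertion of $\rho(\Theta_I)$. Both implications are read off from it.

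Section \ref{sec:model} sets up the model and states the theorem, and Section \ref{sec:proof} proves it. Section \ref{sec:index}, which the proof does not use, derives from the same identity the master equation on the BV bundle \cite[Theorem 2.26]{GLL}, the trace map, and the algebraic index theorem of Fedosov \cite{Fedbook} and Nest-Tsygan \cite{NT} for this trace. The index has been computed before by Lie algebra cohomology \cite{FFS,PPT} and by a semi-classical limit \cite{GLL,GLX}. Here we compute it by scaling $I$ to zero.

Several ingredients are borrowed. The model, the statements and Lemma \ref{lem:square} come from \cite{GLL}, although no result of that paper is assumed. Moving the master operator through the regularized flow is a standard device of Costello's formalism, used by S.~Li \cite{Li-vertex} for chiral theories in two dimensions. That two-vertex integrals give the Moyal coefficients is shown in \cite{GLL}, and by a direct Feynman integral computation in \cite[\S4.4.1]{GKW}. The average over the jump in \eqref{eq:key} is familiar from Vol'pert's chain rule \cite{Vol}. The formula for the trace goes back to Feigin, Felder and Shoikhet \cite{FFS}, and the closed form of Section \ref{sec:ch} is modeled on Bismut's Chern character on loop space \cite{Bis}. What we add is the scaling proof of Lemma \ref{lem:bracket} and the short route from it to these results.

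\medskip
\noindent\textbf{Conventions}
\begin{itemize}
\item $M$ has dimension $2n$. We compute in Darboux coordinates, with $\omega=\frac12\omega_{ij}dx^i\wedge dx^j$ and $(\omega^{ij})=(\omega_{ij})^{-1}$. The fiber coordinates of $TM$ are $y^i$, and $\pa_i=\pa/\pa y^i$. Repeated Latin indices are summed. $\A^\bullet_M$ is the de Rham algebra of $M$.
\item Commutators are graded, the Koszul sign rule is in force, and odd derivatives act from the left.
\item $S^1=\R/\Z$ has coordinate $\theta$, and $*$ denotes convolution on $S^1$.
\item Limits of functionals are limits of distributions, taken separately for each power of $\hbar$ and each degree in the fields. Locally on $M$, each such coefficient will be a finite sum of fixed forms on $M$ times distributions depending on $\eps$. Our limits therefore commute with $\nabla$, as well as with products, with derivatives on $S^1$ and with contractions against smooth kernels.
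\end{itemize}

\section{Fedosov's equation and one-dimensional Chern-Simons theory}\label{sec:model}

In this section we write the model of \cite{GLL} in components and state the theorem.

\subsection{Weyl bundle}

Let $\W=\widehat{\Sym}(T^*M)[[\hbar]]$. For a formal covector $\xi$, put $e^\xi=e^{\xi_iy^i}$. The Taylor coefficients of $e^\xi$ in $\xi$ span the polynomials in $y$, so multilinear statements can be tested on exponentials. For example, the Moyal product is given by
\begin{equation}\label{eq:moyal}
e^{\xi_\alpha}\star e^{\xi_\beta}=e^{\hbar c_{\alpha\beta}/2}\,e^{\xi_\alpha+\xi_\beta},\qquad c_{\alpha\beta}:=\omega^{ij}\xi_{\alpha,i}\,\xi_{\beta,j}.
\end{equation}

Fix a symplectic connection $\nabla$. Its curvature is an element $R_\nabla=\frac12R_{ij}y^iy^j$ of $\A^2_M(\W)$, with $R_{ij}=R_{ji}$, such that $\nabla^2=\hbar^{-1}[R_\nabla,-]_\star$ and $\nabla R_\nabla=0$. In matrix notation $\nabla^2y=ry$, where $r^i_l=\omega^{ji}R_{jl}$. For $I\in\A^1_M(\W)$, the connection $D_I=\nabla+\hbar^{-1}[I,-]_\star$ satisfies $D_I^2=\hbar^{-1}[\Theta_I,-]_\star$ and the Bianchi identity $D_I\Theta_I=0$.

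\begin{defn}
We say that $I$ satisfies \emph{Fedosov's equation} if $\Theta_I$ is independent of $y$, that is, if $\Theta_I=\omega_\hbar$ for some $\omega_\hbar\in\A^2_M[[\hbar]]$.
\end{defn}

\begin{rmk}\label{rmk:normal}
The form $\omega_\hbar$ is closed by the Bianchi identity. Give $y$ weight $1$ and $\hbar$ weight $2$. Fedosov's solutions have the shape $\gamma=\omega_{ij}y^idx^j+(\text{weight}\geq3)$, and for these $\omega_\hbar=-\omega+O(\hbar)$ holds automatically. This shape is a choice among solutions, and the master equation does not impose it: if $\nabla$ is flat, $I=0$ solves both equations.
\end{rmk}

\subsection{Fields and functionals}

The space of fields is $\E=\A^\bullet_{S^1}\otimes\A^\bullet_M(TM)$. We write $\widehat\OO(\E)$ for the algebra of formal power series on $\E$ over $\A^\bullet_M$, whose coefficients are distributions on powers of $S^1$. The $0$-form and $1$-form parts of a field give coordinates $\phi^i(\theta)$ of degree $0$ and $\psi^i(\theta)$ of degree $-1$. The connection $\nabla$ acts on both as it does on $y^i$. The de Rham differential of the circle acts as the odd derivation
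\[
d_{S^1}\phi=0,\qquad d_{S^1}\psi=-\phi'.
\]

\begin{defn}
The \emph{vertices} attached to $a\in\A^\bullet_M(\W)$ are
\[
\rho(a)=\int_{S^1}(\pa_ia)(\phi(\theta))\,\psi^i(\theta)\,d\theta,\qquad
\lambda(a)=\int_{S^1}a(\phi(\theta))\,d\theta .
\]
A \emph{multilocal} functional is a finite $\R[\hbar^{-1}]$-linear combination of products of vertices.
\end{defn}

Thus $\rho(a)$ is the integral of the $1$-form part of $a$ evaluated on a field. The vertices $\lambda(a)$ are needed only for Section \ref{sec:index}. If $I$ is a one-form, then $\rho(I)$ is even and nilpotent, so $e^{\rho(I)/\hbar}$ is multilocal.

\subsection{Regularization}

Put
\[
g(z)=\frac{e^{-z^2/4}}{\sqrt{4\pi}},\qquad p(z)=\int_0^zg,\qquad
h_t(u)=\sum_{m\in\Z}\frac1{\sqrt t}\,g\Big(\frac{u+m}{\sqrt t}\Big),\qquad h_\infty=1 .
\]
Then $p$ increases from $-\frac12$ to $\frac12$, and $h_t$ is the heat kernel of $S^1$. For $0<\eps\le L\le\infty$, the \emph{propagator} is the smooth odd function on $S^1$ given by
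\begin{equation}\label{eq:P}
P_\eps^L(u)=\int_\eps^Lh_t'(u)\,dt=\int_0^u(h_L-h_\eps).
\end{equation}
The two expressions agree because they vanish at $u=0$ and, by the heat equation, have the same derivative. We also define the periodic function $P_0^L$ by $P_0^L(u)=\int_0^uh_L-\frac12\sgn u$ for $|u|\le\frac12$. Its distributional derivative is $h_L-\delta$.

\begin{lem}\label{lem:P}
We have $|P_\eps^L|\le\frac12$. As $\eps\to0$,
\begin{enumerate}
\item $P_\eps^L\to P_0^L$ locally uniformly on $S^1\setminus\{0\}$;
\item $P_\eps^L(\sqrt\eps\,z)\to-p(z)$ for each $z\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le u\le\frac12$ and every $t$, the integral $\int_0^uh_t$ lies in $[0,\frac12]$. This gives the bound. For $|u|\le\frac12$, the term $m=0$ contributes $p(u/\sqrt\eps)$ to $\int_0^uh_\eps$, and the other terms together contribute at most $\int_{|z|\ge1/(2\sqrt\eps)}g$ in absolute value. Hence $P_\eps^L(u)=\int_0^uh_L-p(u/\sqrt\eps)+o(1)$ uniformly in $|u|\le\frac12$, and both limits follow.
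\end{proof}

The scale $L$ BV operator and the contraction with a smooth odd kernel $P$ are
\begin{align*}
\Delta_L&=\iint h_L(\theta-\theta')\,\omega^{ij}\frac{\delta}{\delta\phi^i(\theta)}\frac{\delta}{\delta\psi^j(\theta')}\,d\theta\,d\theta',\\
\pa_P&=\frac12\iint P(\theta-\theta')\,\omega^{ij}\frac{\delta}{\delta\phi^i(\theta)}\frac{\delta}{\delta\phi^j(\theta')}\,d\theta\,d\theta'.
\end{align*}
They are normalized so as to give the operators of \cite[\S2]{GLL} on constant fields. The BV bracket is $\{X,Y\}_L=\Delta_L(XY)-(\Delta_LX)Y-(-1)^{|X|}X\Delta_LY$.

Let $\OO^+(\E)\subset\widehat\OO(\E)[[\hbar]]$ consist of the functionals that are at least cubic modulo $\hbar$ and $\A_M^{>0}$. Costello's homotopic renormalization group (HRG) flow is
\[
W(P,F)=\hbar\log\big(e^{\hbar\pa_P}e^{F/\hbar}\big).
\]
We only apply it to even $F\in\widehat\OO(\E)[[\hbar]]$ of positive form degree. Then $e^{F/\hbar}$ and the logarithm are finite sums, and $W(P,F)$ again has positive form degree. It lies in $\OO^+(\E)$. Indeed, $F_s=W(sP,F)$ obeys $\pa_sF_s=\hbar\pa_PF_s+\frac12\pa_P(F_s^2)-F_s\pa_PF_s$, which determines its Taylor coefficients in $s$ without dividing by $\hbar$.

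\subsection{Quantum master equation}

Since $\rho(R_\nabla)=\int R_{ij}\phi^i\psi^j$, the commutator $C_P=[\pa_P,\rho(R_\nabla)]$ is the odd derivation
\begin{equation}\label{eq:C}
C_P\phi=-r\,(P*\psi),\qquad C_P\psi=0 .
\end{equation}
This formula makes sense for $P=P_0^L$ too. As in \cite{GLL}, we set
\[
Q_L=\nabla+d_{S^1}+C_{P_0^L},\qquad \DD_L=Q_L+\hbar\Delta_L+\hbar^{-1}\rho(R_\nabla).
\]

\begin{defn}
An even functional $F\in\OO^+(\E)$ satisfies the \emph{quantum master equation} (QME) at scale $L$ if $\big(Q_L+\hbar\Delta_L+\{F,-\}_L\big)^2=0$.
\end{defn}

\begin{lem}\label{lem:square}
Let $O_L(F)=Q_LF+\hbar\Delta_LF+\frac12\{F,F\}_L+\rho(R_\nabla)$. Then
\[
\DD_L\,e^{F/\hbar}=\hbar^{-1}O_L(F)\,e^{F/\hbar},\qquad
\big(Q_L+\hbar\Delta_L+\{F,-\}_L\big)^2=-\{O_L(F),-\}_L .
\]
\end{lem}

\begin{proof}
The first formula holds because $Q_L$ is a derivation and $\Delta_L$ has order two. The second follows from $\Delta_L^2=0$ and the Leibniz and Jacobi identities of the bracket, once we know that
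\[
Q_L^2=-\{\rho(R_\nabla),-\}_L,\qquad [Q_L,\Delta_L]=0 .
\]
Using $\nabla r=0$, we find $Q_L^2\phi=r\phi+r\,(P_0^L)'*\phi=r\,h_L*\phi$, and likewise $Q_L^2\psi=r\,h_L*\psi$. The derivation $-\{\rho(R_\nabla),-\}_L$ takes the same values on $\phi$ and $\psi$, and both derivations kill $\A^\bullet_M$.

Next, $[\nabla,\Delta_L]=0$ because $\nabla\omega=0$. Up to sign, $[d_{S^1},\Delta_L]$ contracts two anticommuting $\psi$-derivatives with the symmetric kernel $h_L'(\theta-\theta')\omega^{ij}$. Similarly, $[C_{P_0^L},\Delta_L]$ contracts two commuting $\phi$-derivatives with the antisymmetric kernel $(h_L*P_0^L)(\theta-\theta')\,\omega^{ik}R_{kl}\omega^{lj}$. Both therefore vanish.
\end{proof}

We can now state the theorem of Grady, Li and Li.

\begin{thm}\label{thm:main}
Let $I\in\A^1_M(\W)$.
\begin{enumerate}
\item For $0<L\le\infty$, the limit $\rho(I)[L]=\lim_{\eps\to0}W(P_\eps^L,\rho(I))$ exists in $\OO^+(\E)$, and
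\[
\rho(I)[L_2]=W\big(P_{L_1}^{L_2},\rho(I)[L_1]\big)\qquad\text{for }0<L_1\le L_2 .
\]
\item If $I$ satisfies Fedosov's equation, then $\DD_L\,e^{\rho(I)[L]/\hbar}=0$ and $\rho(I)[L]$ satisfies the QME at every scale $L$. Conversely, if $\rho(I)[L]$ satisfies the QME at some scale $L$, then $I$ satisfies Fedosov's equation.
\end{enumerate}
\end{thm}

\section{The scaling limit and proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section we fix $0<L\le\infty$ and write $T_\eps^L=\exp(\hbar\pa_{P_\eps^L})$.

\subsection{HRG flow}

\begin{lem}\label{lem:finite}
For multilocal $G$, the limit $T^LG=\lim_{\eps\to0}T_\eps^LG$ exists. If $G$ is a single vertex, then $T^LG=G$.
\end{lem}

\begin{proof}
Each coefficient of $T_\eps^LG$ involves only finitely many Taylor coefficients of the vertices. So we may take $G$ to be a product of vertices attached to $e^{\xi_1},\dots,e^{\xi_k}$. Put $\phi_\alpha=\xi_{\alpha,i}\phi^i(\theta_\alpha)$ and $\psi_\alpha=\xi_{\alpha,i}\psi^i(\theta_\alpha)$, so that
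\[
\rho(e^{\xi_\alpha})=\int e^{\phi_\alpha}\psi_\alpha\,d\theta_\alpha,\qquad\lambda(e^{\xi_\alpha})=\int e^{\phi_\alpha}\,d\theta_\alpha .
\]
The operator $\pa_P$ does not act on $\psi$, and $e^{\phi_1+\dots+\phi_k}$ is an eigenfunction of it. Hence
\begin{equation}\label{eq:wick}
T_\eps^LG=\int_{(S^1)^k}E_\eps\Psi,\qquad
E_\eps=\exp\Big(\sum_\alpha\phi_\alpha+\hbar\sum_{\alpha<\beta}c_{\alpha\beta}P_\eps^L(\theta_\alpha-\theta_\beta)\Big),
\end{equation}
where $\Psi$ is the product of those $\psi_\alpha$ that occur in $G$. Take a coefficient in $\hbar$ and the $\xi_\alpha$, and pair it with a test function. The integrand becomes a polynomial in the $P_\eps^L(\theta_\alpha-\theta_\beta)$ with fixed smooth coefficients. By Lemma \ref{lem:P} it is uniformly bounded and converges almost everywhere, so the integral converges. For $k=1$ no propagator appears.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
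The logarithm is a finite sum, so $W(P_\eps^L,\rho(I))$ converges to
\[
\rho(I)[L]=\hbar\log T^Le^{\rho(I)/\hbar}.
\]
The limit lies in $\OO^+(\E)$ because the approximants do. For the HRG equation, apply $T_\eps^{L_2}=T_{L_1}^{L_2}T_\eps^{L_1}$ to $e^{\rho(I)/\hbar}$ and let $\eps\to0$, noting that $P_{L_1}^{L_2}$ is smooth.
\end{proof}

\subsection{BV bracket vs.\ Moyal commutator}

On its own, the regularized bracket of two vertices tends to the vertex of their Poisson bracket. If $T_\eps^L$ is applied first, the limit is the Moyal commutator instead.

\begin{lem}\label{lem:bracket}
Let $a\in\A^1_M(\W)$ and $b\in\A^\bullet_M(\W)$, and let $G$ be multilocal. For $v=\rho$ and for $v=\lambda$,
\[
\lim_{\eps\to0}T_\eps^L\big(\{\rho(a),v(b)\}_\eps\,G\big)=\hbar^{-1}\,T^L\big(v([a,b]_\star)\,G\big).
\]
\end{lem}

\begin{proof}
We treat $v=\rho$. For $v=\lambda$, delete the factor $\psi_1+\psi_2$ throughout.

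As before, we may assume that $a=\mu\,e^{\xi_1}$ and $b=\nu\,e^{\xi_2}$, with $\mu\in\A^1_M$ and $\nu\in\A^\bullet_M$, and that $G$ is a product of vertices attached to $e^{\xi_3},\dots,e^{\xi_k}$. The definition of $\Delta_\eps$ gives
\[
\{\rho(a),\rho(b)\}_\eps=-\mu\nu\,\{\rho(e^{\xi_1}),\rho(e^{\xi_2})\}_\eps
=\mu\nu\,c_{12}\iint h_\eps(\theta_1-\theta_2)\,e^{\phi_1+\phi_2}(\psi_1+\psi_2)\,d\theta_1d\theta_2 .
\]
Multiply by $G$ and apply $T_\eps^L$ as in \eqref{eq:wick}. For periodic $f$, the definition of $h_\eps$ gives
\[
\int_{S^1}h_\eps(\theta_1-\theta_2)f(\theta_1)\,d\theta_1=\int_\R g(z)f(\theta_2+\sqrt\eps\,z)\,dz .
\]
Therefore
\[
T_\eps^L\big(\{\rho(a),\rho(b)\}_\eps\,G\big)
=\mu\nu\int_{(S^1)^{k-1}}\int_\R c_{12}\,g(z)\,
\Big[E_\eps\,(\psi_1+\psi_2)\Psi\Big]_{\theta_1=\theta_2+\sqrt\eps z}\,dz\,d\theta_2\cdots d\theta_k .
\]
Each coefficient of the integrand, paired with a test function, is bounded by a constant times $g(z)$, uniformly in $\eps$. So we may pass to the limit under the integral, and we may assume that $\theta_2,\dots,\theta_k$ are distinct. By Lemma \ref{lem:P},
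\[
P_\eps^L(\theta_1-\theta_2)\to-p(z),\qquad P_\eps^L(\theta_1-\theta_\beta)\to P_0^L(\theta_2-\theta_\beta)\quad(\beta\ge3).
\]
The expression in square brackets thus tends to $e^{-\hbar c_{12}p(z)}$ times the integrand of $T^L\big(\rho(e^{\xi_1+\xi_2})G\big)$, with the merged vertex placed at $\theta_2$. Integrating over $z$ by \eqref{eq:key}, we find that the limit is
\[
\mu\nu\,\frac{e^{\hbar c_{12}/2}-e^{-\hbar c_{12}/2}}{\hbar}\;T^L\big(\rho(e^{\xi_1+\xi_2})\,G\big).
\]
By \eqref{eq:moyal}, this equals $\hbar^{-1}T^L\big(\rho([a,b]_\star)G\big)$.
\end{proof}

\subsection{The QME}

Only the case $J=0$ of the next identity is needed for Theorem \ref{thm:main}.

\begin{prop}\label{prop:master}
Let $I\in\A^1_M(\W)$ and $J\in\A^2_M(\W)$ be arbitrary, and put $S=\rho(I)+\lambda(J)$. Then
\begin{equation}\label{eq:master}
\DD_L\,T^Le^{S/\hbar}=\hbar^{-1}\,T^L\Big(\big(\rho(\Theta_I)+\lambda(D_IJ)\big)\,e^{S/\hbar}\Big).
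\end{equation}
\end{prop}

\begin{proof}
Write $P=P_\eps^L$. Since $P'=h_L-h_\eps$, we have $[\pa_P,d_{S^1}]=\Delta_L-\Delta_\eps$. Also $[\pa_P,\rho(R_\nabla)]=C_P$, and $\pa_P$ commutes with $\nabla$, $\Delta_\eps$, $\Delta_L$ and $C_P$. Hence
\[
\big(\nabla+d_{S^1}+C_P+\hbar\Delta_L+\hbar^{-1}\rho(R_\nabla)\big)\,T_\eps^L
=T_\eps^L\,\big(\nabla+d_{S^1}+\hbar\Delta_\eps+\hbar^{-1}\rho(R_\nabla)\big).
\]
We apply both sides to $e^{S/\hbar}$ and let $\eps\to0$.

By \eqref{eq:C}, the operator $C_P$ convolves one argument of a test function with $P_\eps^L$. These convolutions converge in $C^\infty$, because $P_\eps^L\to P_0^L$ in $L^1$. With Lemma \ref{lem:finite}, this shows that the left side tends to $\DD_LT^Le^{S/\hbar}$.

On the right, $d_{S^1}S=0$ because it is the integral of a total derivative, and $\Delta_\eps S=0$ because $\omega^{ij}\pa_i\pa_jI=0$. Moreover $\{\lambda(J),\lambda(J)\}_\eps=0$, as $\lambda(J)$ contains no $\psi$. So the right side equals
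\[
\hbar^{-1}T_\eps^L\Big(\big(\rho(\nabla I+R_\nabla)+\tfrac12\{\rho(I),\rho(I)\}_\eps+\lambda(\nabla J)+\{\rho(I),\lambda(J)\}_\eps\big)\,e^{S/\hbar}\Big).
\]
By Lemmas \ref{lem:finite} and \ref{lem:bracket}, this tends to the right side of \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $F=\rho(I)[L]$. Proposition \ref{prop:master} with $J=0$ and Lemma \ref{lem:square} give
\[
O_L(F)=e^{-F/\hbar}\,T^L\big(\rho(\Theta_I)\,e^{\rho(I)/\hbar}\big).
\]
If $\Theta_I$ is independent of $y$, then $\rho(\Theta_I)=0$. So $O_L(F)=0$, and Lemma \ref{lem:square} gives both $\DD_Le^{F/\hbar}=0$ and the QME.

Conversely, suppose that the QME holds at scale $L$, so that $\{O_L(F),-\}_L=0$. The part of $O_L(F)$ of form degree two is $T^L\rho(\Theta_I)=\rho(\Theta_I)$. Hence
\[
0=\{\rho(\Theta_I),\phi^i(\theta)\}_L=\omega^{ij}\int_{S^1}h_L(\theta-\theta')\,(\pa_j\Theta_I)(\phi(\theta'))\,d\theta' .
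\]
On the constant field $\phi=y$ this reads $\omega^{ij}\pa_j\Theta_I=0$. Thus $\Theta_I$ is independent of $y$.
\end{proof}

\begin{rmk}\label{rmk:bundle}
The argument only uses that $TM$ is a symplectic vector bundle with a compatible connection. It therefore applies to the pullback of $TM$ to $M\times\R^k$. The same is true of Section \ref{sec:BV} below.
\end{rmk}

\section{BV bundle and the algebraic index}\label{sec:index}

In this section we take $L=\infty$ and draw three consequences of Proposition \ref{prop:master}.

\subsection{BV bundle}\label{sec:BV}

Restrict functionals to the constant fields $\phi=y$, $\psi=\eta$. The restrictions are forms valued in the BV bundle $\widehat{\Sym}(T^*M)\otimes\wedge^{-\bullet}(T^*M)$, where $\eta^i$ stands for $dy^i$. This bundle carries the operators
\[
d_{TM}=\eta^i\pa_i,\qquad\iota=\tfrac12\omega^{ij}\pa_{\eta^i}\pa_{\eta^j},\qquad
\Delta=[d_{TM},\iota]=\omega^{ij}\pa_i\pa_{\eta^j}.
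\]
On constant fields $\phi'$ and $P_0^\infty*\psi$ vanish, and $h_\infty=1$. So restriction intertwines $\DD_\infty$ with
\[
\DD=\nabla+\hbar\Delta+\hbar^{-1}d_{TM}(R_\nabla).
\]
For multilocal $G$, let $\ev{G}$ be the restriction of $T^\infty G$. Then \eqref{eq:master} becomes
\begin{equation}\label{eq:master-infty}
\DD\big\langle e^{S/\hbar}\big\rangle=\hbar^{-1}\big\langle\big(\rho(\Theta_I)+\lambda(D_IJ)\big)e^{S/\hbar}\big\rangle .
\end{equation}
Taking $J=0$ gives the following.

\begin{cor}
If $\gamma$ satisfies Fedosov's equation, then $\gamma_\infty=\hbar\log\langle e^{\rho(\gamma)/\hbar}\rangle$ satisfies $\DD\,e^{\gamma_\infty/\hbar}=0$. It is nilpotent, since it has positive form degree.
\end{cor}

This is \cite[Theorem 2.26]{GLL}. Indeed, $P_0^\infty(u)=u-\frac12$ for $0<u<1$, and the configuration spaces used there to define $\gamma_\infty$ agree with $(S^1)^k$ up to null sets.

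Let $\sigma$ set $y=\eta=0$, and put $\tau=\sigma\circ e^{-\hbar\iota}$. Up to sign, this is the equivariant BV integration of \cite{GLL}, with the equivariant parameter set to $-1$. It satisfies
\begin{equation}\label{eq:tau}
\tau\circ(\DD-d_{TM})=d_M\circ\tau .
\end{equation}
To see this, note that $e^{-\hbar\iota}(d_{TM}-\hbar\Delta)=d_{TM}e^{-\hbar\iota}$ and $\sigma d_{TM}=0$. Also, $\tau$ kills multiples of the $y^i$, and hence multiples of $d_{TM}(R_\nabla)$. Finally $\tau\nabla=d_M\tau$, because $\iota$ is parallel.

\subsection{The trace map}

From now on $M$ is compact, and $\gamma$ is a solution of $\Theta_\gamma=\omega_\hbar$ of the shape described in Remark \ref{rmk:normal}. Fedosov's quantized algebra is the algebra of $D_\gamma$-flat sections of $\W$. By \cite{Fed}, $\sigma$ maps it bijectively onto $C^\infty(M)[[\hbar]]$.

\begin{defn}
For a flat section $a$, let $\Tr(a)=\int_M\tau\big\langle\lambda(a)\,e^{\rho(\gamma)/\hbar}\big\rangle$.
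\end{defn}

In top form degree, the argument of $\tau$ has degree $2n$ in $\eta$. So $\Tr$ is the Berezin integral formula of \cite{GLL}, normalized by the factor $(-\hbar)^n$.

\begin{prop}
For flat sections $a$ and $b$,
\[
\Tr([a,b]_\star)=0,\qquad\Tr(a)=\hbar^{-n}\Big(\int_M\sigma(a)\frac{\omega^n}{n!}+O(\hbar)\Big).
\]
\end{prop}

\begin{proof}
On $M\times\R^3$, take $I=\gamma+ds_1\,a$ and $J=ds_2ds_3\,b$. Then $\Theta_I=\omega_\hbar$ and $D_IJ=\hbar^{-1}ds_1ds_2ds_3[a,b]_\star$. The coefficient of $ds_1ds_2ds_3$ in \eqref{eq:master-infty} gives
\[
\big\langle\lambda([a,b]_\star)\,e^{\rho(\gamma)/\hbar}\big\rangle=-\DD X,\qquad X=\big\langle\rho(a)\lambda(b)\,e^{\rho(\gamma)/\hbar}\big\rangle .
\]
The part of $X$ of form degree $2n$ has degree $2n+1$ in $\eta$, so it vanishes. By \eqref{eq:tau}, $\Tr([a,b]_\star)=-\int_Md_M\tau X=0$.

For the second formula, give $\phi$, $\psi$ and $\eta$ weight $1$. Then $\ev{-}$ and $\tau$ preserve weights. The leading term of $\Tr(a)$ is therefore obtained by replacing $a$ with $\sigma(a)|_{\hbar=0}$ and $\gamma$ with $\beta_iy^i$, where $\beta_i=\omega_{ij}dx^j$. Now $\iota$ multiplies $e^{\beta_i\eta^i/\hbar}$ by $\frac1{2\hbar^2}\omega^{ij}\beta_i\beta_j=-\omega/\hbar^2$. Hence $\tau(e^{\beta_i\eta^i/\hbar})=e^{\omega/\hbar}$, and the formula follows.
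\end{proof}

\subsection{The algebraic index theorem}\label{sec:ch}

As in \cite{GLL}, we omit the factors $2\pi i$ from characteristic forms, so that $\hat A(M)=\det^{1/2}\frac{r/2}{\sinh(r/2)}$.

\begin{thm}
$\displaystyle\Tr(1)=\int_Me^{-\omega_\hbar/\hbar}\hat A(M)$.
\end{thm}

\begin{proof}
For an arbitrary $I\in\A^1_M(\W)$, put
\[
S=\rho(I)+\lambda(\Theta_I),\qquad\ch(I)=\tau\big\langle e^{S/\hbar}\big\rangle\in\A^\bullet_M((\hbar)).
\]
The odd derivation $\int\psi^i\frac{\delta}{\delta\phi^i}$ commutes with $T_\eps^\infty$, restricts to $d_{TM}$, and sends $S$ to $\rho(\Theta_I)$. Together with \eqref{eq:master-infty} and the Bianchi identity, this gives
\[
d_{TM}\big\langle e^{S/\hbar}\big\rangle=\hbar^{-1}\big\langle\rho(\Theta_I)\,e^{S/\hbar}\big\rangle=\DD\big\langle e^{S/\hbar}\big\rangle .
\]
So $\ch(I)$ is closed, by \eqref{eq:tau}. Apply this to $I=s\gamma$ on $M\times\R$, and restrict to $s=0$ and $s=1$. We find that $\ch(0)$ is cohomologous to
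\[
\ch(\gamma)=e^{\omega_\hbar/\hbar}\,\tau\big\langle e^{\rho(\gamma)/\hbar}\big\rangle .
\]
Hence $\Tr(1)=\int_Me^{-\omega_\hbar/\hbar}\ch(0)$.

For $I=0$, the functional $S=\frac12\int R_{ij}\phi^i\phi^j$ is quadratic and contains no $\psi$. Wick's formula for a Gaussian gives
\[
T_\eps^\infty e^{S/\hbar}\big|_{\phi=0}=\det(1-K_\eps)^{-1/2},\qquad
(K_\eps\phi)^i=\omega^{ij}R_{jl}\,P_\eps^\infty*\phi^l .
\]
By \eqref{eq:P}, $K_\eps$ kills constants and acts on the Fourier mode $m\ne0$ as the matrix $e^{-4\pi^2m^2\eps}\,r/(2\pi im)$. We pair the modes $\pm m$, let $\eps\to0$, and use Euler's product for $\sinh$:
\[
\ch(0)=\prod_{m\ge1}\det\Big(1+\frac{r^2}{4\pi^2m^2}\Big)^{-1/2}
=\det{}^{1/2}\frac{r/2}{\sinh(r/2)}=\hat A(M).\qedhere
\]
\end{proof}

\end{document}
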